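\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage,xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\smq}{\ensuremath{\mathsf{SMQ}}\xspace}
\newcommand{\smqi}{\ensuremath{\mathsf{SMQI}}\xspace}
\newcommand{\mv}{\mathsf{MIN}}
\newcommand{\E}{\mathbb{E}}

\title{Identifying Approximate Minimizers: A Short Proof via Pandora's Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ independent random variables whose values are revealed only by costly queries, we want to find a value, or the index of a variable, within $\delta$ of their minimum, while paying as little as possible in expectation. Al-Thani and Nagarajan gave non-adaptive policies with approximation ratio $4$ for both tasks under unit costs, and with ratios $5.83$ (value) and $7.47$ (index) under general costs. We prove all four guarantees by one short argument, which gives ratio $4$ in every case. The idea is to treat each variable as a Pandora's box whose content is the cost of verifying its value. The policy comes from sorting a single list, and it is compared with the optimum one realization at a time. The same idea gives an adaptive $2$-approximation for the value problem.
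\end{abstract}

\section{Introduction}

Suppose that a hospital must choose one of $n$ suppliers, and wants to be certain that its choice has nearly the lowest defect rate. Past records give a distribution for each rate, and a paid audit reveals the rate itself. Audits serve two purposes here. Some are needed to \emph{find} a good supplier. Others are needed to \emph{verify} the choice, by examining every rival that could be much better. The two purposes interact, because a better candidate leaves fewer rivals to examine.

This problem belongs both to stochastic combinatorial optimization, where the benchmark is the best adaptive policy, and to the study of explorable uncertainty, where queries must continue until the answer is certain. Al-Thani and Nagarajan~\cite{AN25} formulated it and gave the first constant-factor approximation algorithms. We show that the interaction between finding and verifying is captured by Weitzman's classical search model~\cite{Wei79}. This leads to a much shorter proof of their results, with better constants for general costs.

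\subsection{Problem Definition}

We use the model of~\cite{AN25}. Let $N=\{1,\dots,n\}$. The input consists of a tolerance $\delta\ge0$ and, for each $i\in N$, a query cost $c_i\ge0$ and the distribution of a discrete random variable $X_i$. The variables are independent. Each $X_i$ has a smallest possible value $\ell_i$ and a largest possible value $r_i$, both taken with positive probability. Querying $i$ costs $c_i$ and reveals $X_i$. Write $\mv=\min_{i\in N}X_i$. There are two tasks.
\begin{itemize}
\item In \emph{stochastic minimum query} (\smq), we must output a \emph{$\delta$-minimum value}: a number in $[\mv,\mv+\delta]$.
\item In the \emph{identification} version (\smqi), we must output a \emph{$\delta$-minimizer}: an index $i$ with $X_i\le\mv+\delta$. This index need not have been queried.
\end{itemize}
The output must be correct with probability one, and the objective is the expected total query cost.

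\paragraph{Adaptive and non-adaptive policies.}
An \emph{adaptive} policy may choose each query using the values seen so far. A \emph{non-adaptive} policy follows an order fixed in advance, and uses the values only to decide when to stop and what to output. Approximation ratios are always measured against the best adaptive policy. The \emph{adaptivity gap}~\cite{DGV08} is the largest factor by which the best non-adaptive policy can be worse than this benchmark.

\subsection{Results}

Our main result, Theorem~\ref{thm:main}, is a polynomial-time non-adaptive $4$-approximation for both \smq and \smqi under arbitrary costs. In particular, both adaptivity gaps are at most $4$. This implies each of the four guarantees in~\cite{AN25}:
\begin{center}
\begin{tabular}{lcc}
\hline
 & \cite{AN25} & Theorem~\ref{thm:main}\\
\hline
\smq, unit costs & $4$ & $4$\\
\smqi, unit costs & $4$ & $4$\\
\smq, general costs & $3+2\sqrt2+\epsilon\approx5.83$ & $4$\\
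\smqi, general costs & $4+2\sqrt3+\epsilon\approx7.47$ & $4$\\
\hline
\end{tabular}
\end{center}
We obtain these guarantees with a new query order; we do not re-analyze the particular orders of~\cite{AN25}.

The proof in~\cite{AN25} compares the stopping probabilities of two policies at each budget. It uses the adaptivity gap of a fixed-threshold problem, an exchange argument for unit costs, and geometric phases with a bicriteria knapsack subroutine for general costs. For \smqi it also needs a stochastic dominance lemma and a rule for skipping expensive variables. Our proof needs none of these. It consists of the stopping rules, one identity between expectations, and two inequalities that hold for every realization. No outside result is assumed.

In \S\ref{sec:adaptive}, which is not needed for the main result, we show that the same tools give an adaptive $2$-approximation for \smq.

\subsection{Related Work}

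The closest work is~\cite{AN25}, whose proofs are the only earlier ones we know for these guarantees. From that paper we take the stopping rules, including the sets $P_i$ below, and the plan of interleaving a search for low values with queries in order of left endpoint. The case $\delta=0$ was studied earlier by Kahan~\cite{Kah91} in an adversarial model, and by Chaplick et al.~\cite{CHLT21}, who obtained a $1.45$-approximation for identifying an exact minimizer in the stochastic model. Budgeted versions, which only seek a small value among the queried variables, appear in~\cite{GGM10,WGW22}.

Our main tool comes from Pandora's box problem, where one minimizes the inspection cost plus the best value found. The index $g_i$ below is Weitzman's reservation value~\cite{Wei79}, in the minimization form used by Singla~\cite{Sin18}. The identity in Proposition~\ref{prop:charge} is the amortization of Kleinberg, Waggoner and Weyl~\cite[Lemma~1]{KWW16}, which builds on Weber's proof of the Gittins index theorem~\cite{Web92}. Merging query orders according to cumulative cost is also a known device, used in stochastic function evaluation~\cite{AHKU17,GGHK18,PS24}. Our contribution is to apply the index to the \emph{verification cost} of $X_i$ instead of to $X_i$ itself, and to observe that one sorted list then handles both problems.

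\subsection{Preliminaries}

Write $c(S)=\sum_{i\in S}c_i$, $z^+=\max\{z,0\}$ and $R=\min_{i\in N}r_i$. For $v\in\mathbb R$ and $i\in N$, define
\[
L(v)=\{j\in N:\ \ell_j<v-\delta\},\qquad P_i=L(r_i)\setminus\{i\}.
\]
Thus $L(v)$ consists of the variables that could beat $v$ by more than $\delta$, and it grows with $v$. The sets $L(v)$ are called \emph{blocks}. For \smqi, the sets $P_i$ are also blocks. There are at most $2n+1$ distinct blocks, and they do not depend on the realization.

\paragraph{Stopping rules.}
Fix a realization. A set $S\subseteq N$ is \emph{sufficient} if some output is correct for all realizations that agree with this one on $S$. A policy may stop exactly when its queried set is sufficient, and any superset of a sufficient set is sufficient. Parts (a) and (b) below restate the stopping rules of~\cite{AN25}.

\begin{prop}\label{prop:stop}
The following hold for both problems and every realization.
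\begin{itemize}
\item[(a)] The set $L(R)$ is sufficient, and so is $\{i\}\cup L(X_i)$ for each $i\in N$.
\item[(b)] Every sufficient set contains either a sufficient block or a set $\{i\}\cup L(X_i)$. For \smq, the block can be taken to be $L(R)$.
\item[(c)] If neither of two blocks contains the other, then their union is sufficient.
\end{itemize}
\end{prop}

\begin{proof}
For a queried set $S$, let $u_j=X_j$ if $j\in S$ and $u_j=r_j$ otherwise. Let $m=\min_j u_j$, which is the smallest of $R$ and the observed values.

(a) Each of the stated sets $S$ contains $L(m)$. So the unqueried variables are at least $m-\delta$, while the queried ones are at least $m$. If $u_k=m$, then $m-\delta\le\mv\le X_k\le m$. Hence $m$ and $k$ are correct outputs.

(b) Let $S$ be sufficient for \smq. It is possible that $\mv=m$, so the output is at least $m$. An unqueried $j\in L(m)$ could take the value $\ell_j<m-\delta$ and make this output wrong. So $L(m)\subseteq S$, where $m=R$ or $m=X_i$ for some $i\in S$.

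Now let $S$ be sufficient for \smqi, with output $i$. It is possible that $X_i=u_i$ and all other unqueried variables are at their left endpoints. Therefore $L(u_i)\setminus\{i\}\subseteq S$, and $X_j\ge u_i-\delta$ for all $j\in S$. If $i\in S$, this gives $\{i\}\cup L(X_i)\subseteq S$. If $i\notin S$, it gives $P_i\subseteq S$ and $X_j\ge r_i-\delta$ for all $j\in P_i$. Every other $j\ne i$ has $\ell_j\ge r_i-\delta$, so the values on $P_i$ alone show that $i$ is a $\delta$-minimizer.

(c) Let the blocks $F$ and $G$ be obtained from $L(w)$ and $L(v)$ respectively, where $w\le v$. Then $F\subseteq L(v)$ but $F\not\subseteq G$. This forces $G=P_i$ with $v=r_i$ and $i\in F$. So $F\cup G=L(r_i)\supseteq L(R)$, and (a) applies.
\end{proof}

The proof also gives an efficient test. A set $S$ is sufficient if and only if $L(m)\subseteq S$ or, for \smqi, some $P_i\subseteq S$ has $X_j\ge r_i-\delta$ for all $j\in P_i$.

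\paragraph{Indices and charges.}
For each $i\in N$, define the \emph{verification cost} $Y_i$, the \emph{index} $g_i\ge0$ and the \emph{charge} $Z_i$ by
\[
Y_i=c(L(X_i)),\qquad \E\big[(g_i-Y_i)^+\big]=c_i,\qquad Z_i=(g_i-Y_i)^+ .
\]
The function $g\mapsto\E[(g-Y_i)^+]$ is continuous, zero at $g=0$, unbounded, and piecewise linear with at most $n+1$ breakpoints. So a solution $g_i$ exists and can be computed exactly in polynomial time. Write $Z(S)=\sum_{i\in S}Z_i$. Charges can replace costs in expectation, as observed in~\cite{KWW16}.

\begin{prop}\label{prop:charge}
Let $S$ be the set queried by any adaptive procedure, and let $I\subseteq N$ be fixed. Then $\E[c(S\cap I)]=\E[Z(S\cap I)]$.
\end{prop}

\begin{proof}
The decision to query $i$ is made without seeing $X_i$, so the event $\{i\in S\}$ is independent of $X_i$. Since $Z_i$ is a function of $X_i$ with mean $c_i$, we get $\E[Z_i\mathbf 1_{i\in S}]=c_i\Pr[i\in S]$. Sum over $i\in I$.
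\end{proof}

\section{Algorithm for General Costs}\label{sec:main}

Querying by left endpoint verifies a good value cheaply, but can be slow to find one: on its own, this order can lose a factor $\Omega(n)$~\cite[\S2]{AN25}. We let the indices guide the search and the blocks do the verification. Indices and block costs are measured in the same units, so we can sort them together. Algorithm~\ref{alg:main} applies to both problems; only the family of blocks and the meaning of ``sufficient'' differ.

\begin{algorithm}[ht]
\caption{Sorted Probes and Blocks}\label{alg:main}
\begin{algorithmic}[1]
\State For each $i\in N$, create a step $\{i\}$ with key $g_i$, called the \emph{probe} of $i$.
\State For each block $F$, create a further step $F$ with key $c(F)$.
\State List all steps by non-decreasing key, breaking ties in any fixed way.
\While{the set of queried variables is not sufficient}
\State Execute the next step: query all of its variables that are still unqueried.
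\EndWhile
\end{algorithmic}
\end{algorithm}

Call this policy $\pi$. It terminates because the probes cover $N$. The list has at most $3n+1$ steps and is computed in polynomial time before any query. So $\pi$ is non-adaptive: it queries the variables in order of first appearance in the list. We analyze it as written, with the stopping test made only between steps. Testing after every query can only lower the cost.

Let $S$ and $S^*$ be the sets queried by $\pi$ and by an optimal adaptive policy. Let $A$ be the set of variables whose probes $\pi$ executes, and let $B$ be the union of the blocks that it executes. Finally, let $\kappa$ be the key of the last executed step, with $\kappa=0$ if there is none. The analysis compares both policies with $\kappa$.

\begin{lem}\label{lem:key}
For every realization,
\[
c(B)+Z(A)\ \le\ 2\kappa\qquad\text{and}\qquad \kappa\ \le\ c(S^*)+Z(S^*).
\]
\end{lem}

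The main theorem follows by taking expectations. The lemma is proved in \S\ref{sec:key}.

\begin{thm}\label{thm:main}
For both \smq and \smqi, with any costs $c_i\ge0$ and any $\delta\ge0$, the non-adaptive policy $\pi$ satisfies $\E[c(S)]\le4\,\E[c(S^*)]$.
\end{thm}

\begin{proof}
Let $I$ be the set of variables whose first appearance in the list is their own probe. This set is fixed, and we always have $S\cap I\subseteq A$ and $S\setminus I\subseteq B$. Hence
\begin{align*}
\E[c(S)] &= \E\big[c(S\setminus I)+Z(S\cap I)\big] &&\text{by Proposition~\ref{prop:charge}}\\
&\le \E\big[c(B)+Z(A)\big]\\
&\le 2\,\E\big[c(S^*)+Z(S^*)\big] &&\text{by Lemma~\ref{lem:key}}\\
&= 4\,\E[c(S^*)] &&\text{by Proposition~\ref{prop:charge}.}\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Key Lemma}\label{sec:key}

Fix a realization. Both inequalities are trivial if no step is executed, so assume that at least one is.

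\paragraph{Bounding the algorithm.}
Call an executed step \emph{early} if it is not the last one. The union of the early steps is not sufficient, since $\pi$ continued after them. We split $c(B)+Z(A)$ into three contributions.
\begin{itemize}
\item \emph{Early blocks contribute at most $\kappa$.} By Proposition~\ref{prop:stop}(c), they form a chain under inclusion. So their union, if nonempty, is one of them, and its cost is its key.
\item \emph{Early probes contribute nothing.} Suppose that the probe of $i$ is early and $Z_i>0$. Then $c(L(X_i))=Y_i<g_i$, so the block $L(X_i)$ precedes this probe and is also early. The early steps then cover $\{i\}\cup L(X_i)$, which is sufficient by Proposition~\ref{prop:stop}(a). This is a contradiction.
\item \emph{The last step contributes at most $\kappa$.} If it is a block, its cost is $\kappa$. If it is the probe of $i$, then $Z_i\le g_i=\kappa$.
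\end{itemize}
Thus $c(B)+Z(A)\le2\kappa$.

\paragraph{Bounding the optimum.}
The set $S^*$ is sufficient, so Proposition~\ref{prop:stop}(b) leaves two cases. If $S^*$ contains a sufficient block $F$, then $\pi$ executes no step after $F$, and $\kappa\le c(F)\le c(S^*)$. Otherwise $S^*$ contains some set $\{i\}\cup L(X_i)$. By Proposition~\ref{prop:stop}(a), $\pi$ executes no step after the later of the probe of $i$ and the block $L(X_i)$. Their keys are $g_i$ and $Y_i$, so
\begin{equation}\label{eq:opt}
\kappa\ \le\ \max\{g_i,Y_i\}\ =\ Y_i+Z_i\ \le\ c(S^*)+Z(S^*).
\end{equation}
This proves Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:main}. \qed

\section{Adaptive Algorithm for \texorpdfstring{\smq}{SMQ}}\label{sec:adaptive}

An adaptive policy for \smq can postpone verification until the search is over. Start with $m=R$, and consider the variables by non-decreasing index. On reaching $i$, end the search if $c(L(m))\le g_i$; otherwise query $i$ and set $m\gets\min\{m,X_i\}$. When the search ends or the variables run out, query the rest of $L(m)$. The queried set is then sufficient by Proposition~\ref{prop:stop}(a). The search phase is exactly Weitzman's rule for the values $Y_i$ with outside option $c(L(R))$, and we repeat its analysis from~\cite{KWW16} in our notation.

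\begin{thm}\label{thm:adaptive}
This policy is a $2$-approximation for \smq with general costs.
\end{thm}

\begin{proof}
Let $D$ be the set queried in the search phase, and let $y=c(L(m))$ at the end of that phase. Define
\[
\lambda=\min\Big\{c(L(R)),\ \min_{j\in N}\max\{g_j,Y_j\}\Big\}.
\]
Proposition~\ref{prop:stop}(b) and the last two relations in~\eqref{eq:opt} give $\lambda\le c(S^*)+Z(S^*)$.

We claim that $y+Z(D)\le\lambda$. First, $y\le\lambda$, because $y\le c(L(R))$, $y\le Y_j$ for $j\in D$, and $y\le g_j$ for $j\notin D$. This proves the claim when $Z(D)=0$. Otherwise some $i\in D$ has $Y_i<g_i$. The search ends immediately after such a query, so $Z(D)=Z_i$ and $y+Z(D)\le Y_i+Z_i=g_i$. Since $i$ was queried, $g_i$ is less than $c(L(R))$ and less than $Y_j$ for every earlier $j$. All remaining $j$ have $g_j\ge g_i$. So $g_i\le\lambda$, which proves the claim.

Using Proposition~\ref{prop:charge} twice, the expected cost of the policy is at most
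\[
\E[y+c(D)]=\E[y+Z(D)]\le\E[c(S^*)+Z(S^*)]=2\,\E[c(S^*)].\qedhere
\]
\end{proof}

\end{document}
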